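\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\AMC}{\mathsf{AMC}}
\newcommand{\SHAMC}{\Sigma\Pi\Sigma\text{-}\mathsf{AMC}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\rkt}{\mathrm{rk}^{\otimes}_+}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Tseitin Tensor Rank Bound\\ for the Algebraic Monotone Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A depth-three proof of a Tseitin formula in Hrube\v{s}' Algebraic Monotone Calculus writes the
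number of violated constraints, less a shift $\epsilon>0$, as a sum of nonnegative product
functions. Part \cite{Part26} showed that on constant-degree expanders of large enough girth
such a sum needs $2^{\Omega(\epsilon n)}$ terms when $\epsilon=\omega(\log n/n)$. We give a
one-page proof of a stronger bound: on every $3$-edge-connected graph with $n\geq3$ vertices and
edge expansion $h$, at least $\frac{\epsilon}{n-\epsilon}\,2^{hn/6}$ terms are needed, for every
$\epsilon\in(0,1]$. The proof tests the sum against one explicit function, the sum of the signed
cut characters of all vertex sets of size less than $n/2$.

Since $\epsilon$ no longer appears in the exponent, the bound stays exponential at exponentially
small shifts. We also show that polynomially many terms suffice at shift $2^{-O(n)}$. The
transition therefore lies at $\epsilon=2^{-\Theta(n)}$, which answers a question of Part up to
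the constant in the exponent.
\end{abstract}

\section{Introduction}

In \cite{Hrubes20} Hrube\v{s} introduced the Algebraic Monotone Calculus $\AMC$. It certifies
that a DNF $A$ is a tautology by a monotone computation of $\chi(A)-\epsilon\cdot\chi(1)$, the
polynomial whose coefficient at an assignment is the number of satisfied terms minus
$\epsilon$. At depth three, such a computation decomposes the coefficient tensor into
nonnegative rank-one tensors. The least number of summands is the \emph{monotone tensor rank}
$\rkt$.

\paragraph{Part's theorem.}
The principal direct lower bound of Part \cite[Thm.~3.24]{Part26} concerns the Tseitin DNF
$\TS_G$ with odd total charge. Let $G$ be connected, bridgeless and $d$-regular, $d\geq3$, with
$n$ vertices, edge expansion $h$ and girth greater than $4/h$. For $\epsilon\in(0,1]$ with
$\epsilon n\geq50\mathrm e^4$, the theorem states that
\begin{equation}\label{eq:part}
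   \rkt\bigl(\chi(\TS_G)-\epsilon\cdot\chi(1)\bigr)
   \;\geq\;\frac{\epsilon}{2(n-\epsilon)}\,2^{\epsilon\min\{h,1\}n/(50\mathrm e^4)},
\end{equation}
and that depth-three proofs with shift at least $\epsilon$ obey the same bound.

Part's proof, the only one we know of, takes about a dozen lemmas. It adapts the hyperplane
separation argument of Rothvo\ss{} \cite{Rothvoss17}, with a witness supported on the
assignments that violate $1$, $3$ or $k^*=\Theta(1/\epsilon)$ constraints. The summands are
refined into subcubes, those meeting the first stratum are removed, and the mass lost from the
second is estimated. The last two strata are then compared on each remaining subcube, using
pruning and cut estimates in the cycle space. The size of $k^*$ is what puts $\epsilon$ into
the exponent.

\paragraph{Subcube sums and pseudo-measures.}
More was known when the summands are multiples of subcube indicators. At $\epsilon=1$,
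G\"o\"os, Jain and Watson \cite{GJW18} proved a width lower bound, and Filmus, Mahajan, Sood
and Vinyals \cite{FMSV} proved a size lower bound for integer coefficients. For subcube summands
and all $\epsilon$, an exponential bound follows from the size--degree trade-off of Atserias and
Hakoniemi \cite{AH19}; see \cite[Cor.~3.7]{Part26}. The approach we take is that of de Rezende,
Potechin and Risse \cite{dRPR}, who bound Sherali--Adams coefficient size by a
\emph{pseudo-measure}: a linear functional which is, among other things, almost nonnegative on
conjunctions of every width. A related notion is due to Potechin and Zhang \cite{PZ22}.

\subsection{Our contributions}

\subsubsection{The lower bound}

\begin{theorem}[Informal; Theorem~\ref{thm:main} and Corollary~\ref{cor:part}]
If $G$ is $3$-edge-connected, with $n\geq3$ vertices and edge expansion $h$, then for every
$\epsilon\in(0,1]$
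\[
   \rkt\bigl(\chi(\TS_G)-\epsilon\cdot\chi(1)\bigr)\;\geq\;\frac{\epsilon}{n-\epsilon}\,2^{hn/6}.
\]
Part's graphs are $3$-edge-connected, so this implies \eqref{eq:part}.
\end{theorem}

Let $s_v=\pm1$ record whether the constraint at $v$ holds. Our witness is
\[
   W\;=\;\sum_{|S|<n/2}\ \prod_{v\in S}s_v .
\]
It does not depend on $\epsilon$, and its correlation with the target is exactly $-\epsilon$.
When we average $W$ over a subcube fixing an edge set $F$, only the unions of components of
$G-F$ survive. If some component has more than $n/2$ vertices, the surviving sum factors and is
nonnegative. Otherwise $F$ is large, and the measure $2^{-|F|}$ of the subcube outweighs the
number of surviving terms. Convexity extends the estimate from subcubes to all products. No
strata are counted, no summands are removed, and no outside result is used.

Several ingredients have earlier sources. The Fourier coefficients of $W$ are the pseudo-moments
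behind Grigoriev's degree lower bound \cite{Grigoriev01}, retained here for all sets of fewer
than half the vertices. Looking for a giant component is customary for Tseitin formulas, and
$3$-connectivity was exploited for them by de Colnet and Mengel \cite{dCM21}. The passage from
products to subcubes is Part's \cite[Lemmas~3.22 and~3.23]{Part26}, in another normalisation.
Part also tests products against a truncated Sherali--Adams functional
\cite[Thm.~3.36]{Part26}, but only after composing the formula with an index gadget, whose size
pays for the truncation error. What we add is Lemma~\ref{lem:subcube}: for $W$ the error is
already exponentially small without a gadget.

\subsubsection{Two complements}

Part proved that the rank is polynomial at shift $2^{-\Theta(n\log n)}$ and asked where, between
that scale and $\log n/n$, hardness sets in \cite[Thm.~3.29 and Sec.~5, Problem~3]{Part26}.
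Sharpening one step of Part's construction meets our lower bound.

\begin{theorem}[Informal; Corollary~\ref{cor:threshold}]
On $3$-edge-connected expanders of fixed degree there are constants $0<c<C$ such that the rank
is $2^{\Omega(n)}$ for $2^{-cn}\leq\epsilon\leq1$ and $O(n^3)$ for $0<\epsilon\leq2^{-Cn}$.
\end{theorem}

We also shorten the proof of the other tensor rank bound of \cite{Part26}, the one for the index
gadget. Both complements are in Section~\ref{sec:complements}, and the proof of \eqref{eq:part}
uses neither.

\paragraph{AI disclosure.} This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Depth-three proofs and nonnegative products}

Let $A$ be a DNF whose variables are indexed by a finite set $E$. Each $e\in E$ has a
\emph{block} of two formal variables $x_e^0,x_e^1$. If $c_A(\sigma)$ is the number of terms of
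$A$ true at $\sigma\in\{0,1\}^E$, then
\[
   \chi(A)-\epsilon\cdot\chi(1)\;=\;\sum_{\sigma}\bigl(c_A(\sigma)-\epsilon\bigr)\prod_{e\in E}x_e^{\sigma_e}.
\]
A \emph{$\SHAMC^{\epsilon}$ proof} of $A$ of size $r$ expresses
$\chi(A)-\epsilon'\cdot\chi(1)$, for some $\epsilon'\geq\epsilon$, as a sum of $r$ products of
affine forms with nonnegative coefficients.

We identify such a polynomial with its coefficient function, written in the coordinates
$z_e=(-1)^{\sigma_e}$. A \emph{nonnegative product} is a function $\prod_{e\in E}g_e(z_e)$ with
each $g_e:\{-1,1\}\to\mathbb R_{\geq0}$, and $\rkt(f)$ is the least number of nonnegative
products with sum $f$. A \emph{subcube} is a set $Q\subseteq\{-1,1\}^E$ obtained by fixing some,
possibly none, of the coordinates. We write $\Ex$ for the uniform average and
$\langle f,g\rangle:=\Ex[fg]$.

\begin{lem}[Proofs are decompositions; cf.\ {\cite[Cor.~2.9]{Part26}}]\label{lem:sml}
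A $\SHAMC^{\epsilon}$ proof of $A$ of size $r$ writes $c_A-\epsilon'$ as a sum of at most $r$
nonnegative products, for some $\epsilon'\geq\epsilon$.
\end{lem}

\begin{proof}
Consider a nonzero product of affine forms in the proof. Nothing cancels, so any choice of one
monomial from each factor yields exactly one variable from each block. Varying the choice in a
single factor shows that this factor is a constant or a linear form in one block. Each block
then belongs to exactly one factor, so the coefficient function is a nonnegative product.
\end{proof}

\begin{lem}[From subcubes to products]\label{lem:convex}
Let $\Lambda$ be a linear functional with $\Lambda(\one_Q)\geq-\gamma$ for all subcubes $Q$.
Then $\Lambda(R)\geq-\gamma\max R$ for every nonnegative product $R$.
\end{lem}

\begin{proof}
We may assume $R\neq0$ and rescale so that $R=\prod_eg_e$ with $\max g_e=1$ for all $e$. Choose
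$b_e$ with $g_e(b_e)=1$ and put $a_e:=g_e(-b_e)\in[0,1]$. Then
$g_e=a_e+(1-a_e)\one[z_e=b_e]$. Multiplying out shows that $R$ is a convex combination of
subcube indicators.
\end{proof}

\subsection{Tseitin formulas}

Let $G=(V,E)$ be a loopless graph on $n$ vertices. For $S\subseteq V$ let $\delta(S)$ be the set
of edges with exactly one end in $S$. The \emph{edge expansion} $h$ is the minimum of
$|\delta(S)|/|S|$ over $0<|S|\leq n/2$. The graph is \emph{$3$-edge-connected} if
$|\delta(S)|\geq3$ for all these $S$.

Fix charges $c:V\to\{0,1\}$ with odd sum. The DNF $\TS_G$ has a term for each vertex $v$ and each
assignment to the edges at $v$ violating $\bigoplus_{e\ni v}\sigma_e=c(v)$. Put
\begin{equation}\label{eq:characters}
   s_v:=(-1)^{c(v)}\prod_{e\ni v}z_e,
   \qquad
   s_S:=\prod_{v\in S}s_v=(-1)^{\sum_{v\in S}c(v)}\prod_{e\in\delta(S)}z_e .
\end{equation}
The constraint at $v$ is violated exactly when $s_v=-1$. Hence the coefficient function of
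$\chi(\TS_G)-\epsilon\cdot\chi(1)$ is
\[
   T^{\epsilon}\;=\;\sum_{v\in V}\frac{1-s_v}{2}\;-\;\epsilon\;\leq\;n-\epsilon .
\]

\section{The Tseitin lower bound}\label{sec:lower}

\subsection{The witness}

In this subsection $G$ is $3$-edge-connected and $n\geq3$. Define
\[
   W\;:=\;\sum_{S\subseteq V,\ |S|<n/2}s_S .
\]

\begin{lem}[Score of the target]\label{lem:target}
$\langle W,T^{\epsilon}\rangle=-\epsilon$ for every $\epsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:characters}, $\langle s_S,s_U\rangle=\Ex\,s_{S\triangle U}$ vanishes unless
$\delta(S\triangle U)=\emptyset$, which by connectivity means $S\triangle U\in\{\emptyset,V\}$.
Two sets of size less than $n/2$ cannot be complementary, so the summands of $W$ are orthonormal.
They include $s_\emptyset=1$ and every $s_v$. Thus $\langle W,1\rangle=\langle W,s_v\rangle=1$,
and the claim follows.
\end{proof}

\begin{lem}[Score of a subcube]\label{lem:subcube}
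$\langle W,\one_Q\rangle\geq-2^{-hn/6}$ for every subcube $Q$.
\end{lem}

\begin{proof}
Let $F$ be the set of edges fixed by $Q$, and let $X_1,\dots,X_p$ be the vertex sets of the
components of $G-F=(V,E\setminus F)$. The average of $s_S$ over $Q$ is zero unless
$\delta(S)\subseteq F$, that is, unless $S$ is a union of components. Each $s_{X_i}$ is constant
on $Q$, say equal to $\theta_i\in\{-1,1\}$. Therefore
\begin{equation}\label{eq:score}
   \langle W,\one_Q\rangle\;=\;2^{-|F|}\sum_{I}\ \prod_{i\in I}\theta_i ,
   \qquad\text{summed over all $I\subseteq[p]$ with }\sum_{i\in I}|X_i|<\frac n2 .
\end{equation}

\emph{Case 1: some component, say $X_1$, has more than $n/2$ vertices.} The sets $I$ in
\eqref{eq:score} are then exactly those not containing $1$. The sum equals
$\prod_{i\geq2}(1+\theta_i)\geq0$.

\emph{Case 2: every component has at most $n/2$ vertices.} Put $b:=\sum_i|\delta(X_i)|$. Then
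$b\leq2|F|$ because each $\delta(X_i)$ lies in $F$, $b\geq3p$ by $3$-edge-connectivity, and
$b\geq hn$ by expansion. The sum in \eqref{eq:score} has at most $2^p$ terms, so
\[
   |\langle W,\one_Q\rangle|\;\leq\;2^{p-|F|}\;\leq\;2^{b/3-b/2}\;\leq\;2^{-hn/6}. \qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{theorem}[Tseitin lower bound]\label{thm:main}
Let $G$ be $3$-edge-connected, with $n\geq3$ vertices, edge expansion $h$ and odd total charge.
For every $\epsilon\in(0,1]$,
\[
   \rkt\bigl(\chi(\TS_G)-\epsilon\cdot\chi(1)\bigr)\;\geq\;\frac{\epsilon}{n-\epsilon}\,2^{hn/6},
\]
and every $\SHAMC^{\epsilon}$ proof of $\TS_G$ has at least this size.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sml}, both claims follow if we bound $r$ in any decomposition
$T^{\epsilon'}=R_1+\dots+R_r$ into nonnegative products with $\epsilon'\geq\epsilon$. Each summand
satisfies $R_j\leq T^{\epsilon'}\leq n-\epsilon$. Lemmas~\ref{lem:target}, \ref{lem:subcube}
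and~\ref{lem:convex} now give
\[
   -\epsilon\;\geq\;\langle W,T^{\epsilon'}\rangle\;=\;\sum_{j=1}^r\langle W,R_j\rangle
   \;\geq\;-r\,(n-\epsilon)\,2^{-hn/6}. \qedhere
\]
\end{proof}

\begin{corollary}[Part's theorem]\label{cor:part}
Let $G$ be $d$-regular, $d\geq3$, with $n\geq3$ vertices, edge expansion $h>0$, girth greater
than $4/h$ and odd total charge. Then \eqref{eq:part} holds for every $\epsilon\in(0,1]$, and its
right-hand side also bounds the size of every $\SHAMC^{\epsilon}$ proof of $\TS_G$ from below.
\end{corollary}

\begin{proof}
Let $0<|S|\leq n/2$. If $G[S]$ contains a cycle, then $|S|>4/h$ and $|\delta(S)|\geq h|S|>4$.
Otherwise $G[S]$ has at most $|S|-1$ edges, and $|\delta(S)|\geq d|S|-2(|S|-1)\geq3$. So $G$ is
$3$-edge-connected and Theorem~\ref{thm:main} applies. Its bound exceeds that of
\eqref{eq:part}, since $h/6\geq\epsilon\min\{h,1\}/(50\mathrm e^4)$.
\end{proof}

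\begin{remark}[The pruning hypothesis]
Part notes that the girth assumption can be replaced by the \emph{$K$-pruning property}
\cite[Def.~3.15 and Rem.~3.25]{Part26}. For connected $G$, it says that $|F|-p+1>K$ whenever all
$p$ components of $G-F$ have at most $n/2$ vertices. Our proof covers this version too. A set
$I$ and its complement cannot both occur in \eqref{eq:score}, so in Case~2 we have
$|\langle W,\one_Q\rangle|\leq2^{p-1-|F|}<2^{-K}$. The rest uses only connectivity and $n\geq3$,
and the resulting bound is $\frac{\epsilon}{n-\epsilon}2^{K}$.
\end{remark}

\section{Two complements}\label{sec:complements}

\subsection{The threshold in \texorpdfstring{$\epsilon$}{epsilon}}

Part's upper bound \cite[Lemmas~3.27 and~3.28]{Part26} reduces $T^{\epsilon}$ to weakly biased
parities by a telescoping identity, and decomposes these by finite differences in the manner of
Chen and Moitra \cite{CM18}. We keep the reduction. In the second step we interpolate between
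products with values in $[0,1]$, which saves a factor $\log m$ in the exponent. Here
$m:=|E|\geq2$.

\begin{lem}[Weakly biased parities]\label{lem:parity}
If $D\subseteq E$ and $|\theta|\leq8^{-m}$, then $1+\theta\prod_{e\in D}z_e$ is a sum of at most
$(m+1)^2$ nonnegative products.
\end{lem}

\begin{proof}
Put $P_t:=\prod_{e\in D}(1-t\sigma_e/m)$, where $\sigma_e=(1-z_e)/2$. This has degree at most $m$
in $t$, and $P_{2m}=\prod_{e\in D}z_e$. Lagrange interpolation at $t=0,\dots,m$ gives
$P_{2m}=\sum_{j=0}^ma_jP_j$ with
\[
   |a_j|\;=\;\prod_{\substack{0\leq i\leq m\\ i\neq j}}\frac{2m-i}{|j-i|}
   \;\leq\;\frac{(2m)!/m!}{j!\,(m-j)!}\;=\;\binom{2m}{m}\binom mj .
\]
So $\sum_j|a_j|\leq8^m$. Taking each sign below to be that of $\theta a_j$,
\[
   1+\theta P_{2m}\;=\;\Bigl(1-\sum_j|\theta a_j|\Bigr)+\sum_j|\theta a_j|\,(1\pm P_j),
\]
and the constant is nonnegative. For $0\leq j\leq m$ the factors $g_e$ of $P_j$ take values in
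$[0,1]$. Hence $1+P_j$ is a sum of two nonnegative products. After ordering $D$, we see that
$1-P_j=\sum_{e\in D}(1-g_e)\prod_{e'<e}g_{e'}$ is a sum of at most $m$. The total is at most
$1+m(m+1)$.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
If $G$ has maximum degree $d$, $m\geq2$ edges and odd total charge, then
$\rkt(T^{\epsilon})\leq2^{d-1}n(m+1)^2$ for $0<\epsilon\leq8^{-m}$.
\end{theorem}

\begin{proof}
Enumerate $V$ as $v_1,\dots,v_n$, and put $B_i:=(1-s_{v_i})/2$ and
$H_i:=s_{\{v_1,\dots,v_i\}}$. Then $B_iH_{i-1}=(H_{i-1}-H_i)/2$, $H_0=1$ and $H_n=-1$. Thus
$\sum_iB_iH_{i-1}=1$, and
\[
   T^{\epsilon}\;=\;\sum_{i=1}^nB_i\,(1-\epsilon H_{i-1}).
\]
Each $B_i$ is a sum of at most $2^{d-1}$ subcube indicators. By \eqref{eq:characters},
Lemma~\ref{lem:parity} applies to each $1-\epsilon H_{i-1}$. It remains to multiply out, since a
product of two nonnegative products is again one.
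\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:upper}, with $m=dn/2$, give the following.

\begin{corollary}[Threshold]\label{cor:threshold}
Let $G$ be $d$-regular and $3$-edge-connected, with $n\geq3$ vertices, edge expansion $h$ and odd
total charge. Then $\rkt(T^{\epsilon})\geq2^{hn/12}/n$ for $2^{-hn/12}\leq\epsilon\leq1$, and
$\rkt(T^{\epsilon})=O_d(n^3)$ for $0<\epsilon\leq2^{-3dn/2}$.
\end{corollary}

\subsection{The index gadget}

The following proof is a rearrangement of Part's. Passing to subcubes first, by
Lemma~\ref{lem:convex}, removes the need to track biases and to choose an address tuple.

Let $\mathcal V:\{-1,1\}^m\to[0,L]$ have Fourier degree at most $\ell$. Let $\pE$ be a linear
functional on the functions of degree at most $\ell$. Assume that $\pE1=0+1$, that
$\pE\mathcal V=0$, and that $\pE f\geq0$ whenever $f\geq0$ depends on at most $\ell$ coordinates.
In the application, $\mathcal V$ counts violated constraints and $\pE$ is a Sherali--Adams
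solution. For addresses $a\in[q]^m$ and tables $z\in\{-1,1\}^{[m]\times[q]}$ put
$y_u:=z_{u,a_u}$. Let $M:=\sum_{i\leq\ell}\binom mi$.

\begin{theorem}[{\cite[Thm.~3.36]{Part26}}]
Suppose $\epsilon>0$ and $\mathcal V(y)-\epsilon=\sum_{j=1}^r\lambda_j(a)R_j(z)$, where each
$\lambda_j$ is a nonnegative function and each $R_j$ is a nonnegative product. Then
$r\geq\epsilon q^{\ell+1}/(LM)$.
\end{theorem}

\begin{proof}
Write $y^\alpha:=\prod_{u\in\alpha}y_u$ and put
$U(y):=\sum_{|\alpha|\leq\ell}\pE[y^\alpha]\,y^\alpha$. Then $\langle U,f\rangle=\pE f$ for $f$
of degree at most $\ell$. Since $\pE[1\pm y^\alpha]\geq0$, we also have $|U|\leq M$.

Let $Q$ be a subcube fixing a set $F$ of table bits. If $a$ addresses at most $\ell$ bits of $F$,
then $\Ex_z[U(y)\one_Q]$ is a positive multiple of the value of $\pE$ on a conjunction of at most
$\ell$ literals, and so is nonnegative. The other $a$ form a fraction at most
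$\binom{|F|}{\ell+1}q^{-\ell-1}\leq2^{|F|}q^{-\ell-1}$ of $[q]^m$, and for them
$\Ex_z[U(y)\one_Q]\geq-M2^{-|F|}$. Hence
$\Ex_{a,z}[U(y)\lambda(a)\one_Q]\geq-Mq^{-\ell-1}$ for every $\lambda:[q]^m\to[0,1]$.

Discard zero summands and rescale so that $\max R_j=L$, which forces $\lambda_j\leq1$. Applying
Lemma~\ref{lem:convex} to each summand gives
$-\epsilon=\Ex_{a,z}[U(y)(\mathcal V(y)-\epsilon)]\geq-rLMq^{-\ell-1}$.
\end{proof}

\section{Conclusion and open problems}

At depth three, Tseitin formulas on $3$-edge-connected expanders of fixed degree are hard until
the shift is exponentially small, and easy from a smaller exponential scale on. Our method
concerns tensor rank, and does not bear on the flattening bounds of \cite[Sec.~4]{Part26}.

\paragraph{1. The constant in the threshold.} Corollary~\ref{cor:threshold} leaves a gap between
the exponents $hn/12$ and $3dn/2$. Which graph parameter determines the true exponent?

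\paragraph{2. All shifts at once.} Our argument bounds the total weight $\sum_j\max R_j$ of a
decomposition, so the bound carries a factor $\epsilon$. Part's problem of finding an explicit
DNF family that is hard at depth three for every $\epsilon>0$ is not settled by it.

\end{document}
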